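\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Coupled H\'enon Map: The Exact Boundary of the Two-Symbol Horseshoe and the Hyperbolic Plateaus beyond It}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find a necessary and sufficient condition for the two-symbol hyperbolic horseshoe of the 4-dimensional symplectic map formed by two identical, linearly coupled H\'enon maps. Whenever the single map is a horseshoe, the coupled map is a hyperbolic full 2-shift exactly when the coupling exceeds a critical value $c_*(a)$, which is determined by one homoclinic orbit. At $c_*(a)$ this orbit is the unique orbit of tangency. Below $c_*(a)$ there are infinitely many hyperbolic plateaus, each carrying an explicit subshift of finite type. We also show that the transition from four symbols to two takes place within an interval of couplings of length less than 9.
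\end{abstract}

\section{Introduction}

A horseshoe reduces chaotic motion to a shift on finitely many symbols. For a concrete family of maps, one would like to know for which parameters this description is valid and what replaces it when it fails.

For the H\'enon map much is known. Devaney and Nitecki \cite{DN} gave an explicit sufficient condition for a uniformly hyperbolic horseshoe. Bedford and Smillie \cite{BS} and Arai and Ishii \cite{AI} showed that the horseshoe survives up to a first tangency. Beyond it one meets hyperbolic plateaus, that is, parameter intervals on which the dynamics is a hyperbolic subshift of finite type \cite{DMS,Arai}.

A complementary approach starts from an anti-integrable limit \cite{AA}, where orbits degenerate into symbol sequences. An orbit is then treated as a solution of a difference equation, and hyperbolicity becomes invertibility of the linearized equation \cite{AMB}. This approach works in any dimension, but usually yields only sufficient conditions.

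In four dimensions, Fujioka, Kogawa, Li and Shudo \cite{FKLS} coupled two area-preserving H\'enon maps and found two anti-integrable limits, with four and with two symbols. They gave sufficient conditions for horseshoes around each. The folding geometry of these and related horseshoes was studied in \cite{LFS1,LFS2}. In their summary, the authors of \cite{FKLS} ask whether the horseshoe regions extend up to an analog of the first tangency, and how one type of horseshoe turns into the other.

Here we answer the first question for the two-symbol horseshoe and describe the beginning of the transition. We work with identical maps, the case in which the two limits of \cite{FKLS} are taken. The key step is an inequality, valid for all bounded orbits, which shows that one homoclinic orbit is the first to bifurcate out of the plane of synchronized motion. No large parameter is needed.

Some related ideas should be mentioned. The transverse instability of individual orbits in an invariant subspace is a familiar mechanism for the loss of synchronization \cite{ABS}, and symmetry-breaking bifurcations of solitons in linearly coupled lattices were studied in \cite{HKM}. For elliptic equations on cylinders, Dolbeault, Esteban and Loss \cite{DEL} proved that the linear instability threshold of the symmetric soliton \cite{FS} is the global threshold for symmetry. Our result is a discrete counterpart of that phenomenon, with a different proof. The use of gaps in Cantor sets to find hyperbolic parameters after a tangency follows Palis and Takens \cite{PT}.

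The paper is organized as follows. Section 2 introduces the map and the critical coupling, and Section 3 states the main theorems. Section 4 locates the non-wandering set. Section 5 derives sufficient conditions for uniform hyperbolicity. Section 6 completes the proofs, and Section 7 gives a summary and the remaining questions.

\section{Coupled H\'enon map and critical coupling}

\subsection{Coupled H\'enon map}

The map $f:(x_n,y_n,x_{n-1},y_{n-1})\mapsto(x_{n+1},y_{n+1},x_n,y_n)$ of \cite{FKLS} is given by
\begin{equation}
\begin{aligned}
x_{n+1}&=a_0-x_n^2-x_{n-1}+c(x_n-y_n),\\
y_{n+1}&=a_1-y_n^2-y_{n-1}-c(x_n-y_n),
\end{aligned}
\end{equation}
where $c\ge0$. Unless otherwise stated, $a_0=a_1=a\ge-1$. We put
\[
R=1+\sqrt{1+a},\qquad\text{so that}\qquad a=R^2-2R .
\]
We identify a point with its orbit, so that $f$ is the shift on sequences with the topology of pointwise convergence. Sequences are multiplied termwise, $\|\cdot\|$ is the supremum norm, and $\ip{u}{v}=\sum_n u_nv_n$. Define
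\[
(Su)_n=u_{n+1}+u_{n-1},\qquad H_Xu=Xu+\tfrac12Su .
\]
In the variables $X=(x+y)/2$, $Y=(x-y)/2$, the orbits are the solutions of
\begin{align}
SX+X^2+Y^2&=a,\label{eq:X}\\
H_XY&=cY.\label{eq:Y}
\end{align}
Let $K$ be the set of bounded orbits. It contains the non-wandering set $\Omega(f)$, since the latter is bounded \cite[Theorem 3.2 B-1)]{FKLS}. Whenever we identify $K$ with a shift below, periodic points are dense in it, and so $K=\Omega(f)$.

The plane $Y=0$ is invariant and carries the single H\'enon map $h_a$, given by $SX+X^2=a$. Let $\Lambda\subset K$ be the set of bounded orbits in this plane. We use the following known facts.
\begin{itemize}
\item For $a>5+2\sqrt5$, the set $\Lambda$ is hyperbolic for $h_a$, and the signs of the $X_n$ give a conjugacy to the full 2-shift \cite{DN}.
\item There is a number $a_H\approx5.7$ such that $\Omega(h_a)$ is a hyperbolic full 2-shift if and only if $a>a_H$ \cite{AI}. In this case $\Omega(h_a)=\Lambda$ \cite{BLS}.
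\end{itemize}
The second fact relies on a computer-assisted proof. It is not needed for $a>5+2\sqrt5$. Note that $a_H\ge3$, since the 2-cycle $X=1\pm\sqrt{a-3}$ exists only for $a>3$.

\subsection{Anti-integrable limits and the critical coupling}

The limit (A) of \cite{FKLS}, with four symbols, is $a\to\infty$ with $c$ fixed. The limit (B), with two symbols, is $a\to\infty$ with $c/\sqrt a>1$ fixed. We now define the curve that bounds the second regime.

Let $a\ge3$, that is, $R\ge3$. We will see in Section 4.1 that there is exactly one orbit $p\in\Lambda$ with $p_0>0$ and $p_n<0$ for all $n\ne0$. It is even in $n$, it satisfies $p_n\le-3/2$ for $n\neq0$, and it is homoclinic to the hyperbolic fixed point $O=(X,Y)=(-R,0)$.

For $c\ge0$, let $\varphi^c$ be the bounded sequence with $\varphi^c_0=1$ and $(H_p\varphi^c)_n=c\varphi^c_n$ for $n\ne0$. It is positive and even, and
\[
m(c):=\varphi^c_1=\cfrac{1}{2(c-p_1)-\cfrac{1}{2(c-p_2)-\cdots}}
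\]
is a continuous decreasing function with values in $(0,1/2]$. The \emph{critical coupling} $c_*=c_*(a)$ is the unique root of
\begin{equation}\label{eq:cstar}
c=p_0+m(c).
\end{equation}
We write $\varphi=\varphi^{c_*}$, $z=\varphi^0$ and $\Delta=2(p_0+z_1)$. With $\mathbf e_0$ the unit vector at $n=0$, we have
\begin{equation}\label{eq:test}
H_p\varphi=c_*\varphi,\qquad 2H_pz=\Delta\,\mathbf e_0 .
\end{equation}
Lemma \ref{lem:est} will show that
\begin{equation}\label{eq:asy}
R-1<c_*<R,\qquad c_*=\sqrt a+1-\frac1{4\sqrt a}+O(a^{-1})\quad(a\to\infty).
\end{equation}

\section{Main theorems}

\begin{thm}[Four symbols]\label{thm:A}\leavevmode\\
A-1) If $c\le R-9$, then $K$ is uniformly hyperbolic and conjugate to the full 4-shift.\\
A-2) If $c>R-3$, then $K$ is not conjugate to the full 4-shift.
\end{thm}

\begin{thm}[Two symbols]\label{thm:B}\leavevmode\\
B-1) Let $a\ge3$. If $c\ge c_*$, then $K=\Lambda$. If $c<c_*$, then $f$ has periodic orbits outside the plane $Y=0$ of every sufficiently large period.\\
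B-2) Let $a>a_H$. Then $K$ is conjugate to the full 2-shift if and only if $c\ge c_*$. It is a uniformly hyperbolic full 2-shift if and only if $c>c_*$.\\
B-3) Let $a>a_H$ and $c=c_*$. Then $W^s(O)$ and $W^u(O)$ have a common tangent vector along the orbit $p$. Every compact invariant subset of $K$ that avoids this orbit is uniformly hyperbolic.
\end{thm}

For $k\ge1$, let $\Sigma_k$ be the subshift of finite type on the alphabet $\{0,1,1^+,1^-\}$ in which every $1^+$ and every $1^-$ is both preceded and followed by at least $k$ zeros. Put $\kappa=R-\sqrt{R^2-1}$.

\begin{thm}[Transition]\label{thm:C}\leavevmode\\
C-1) Let $a>a_H$. There is $b=b(a)>0$ such that, for all sufficiently large $k$ and
\[
0.9\,b\kappa^k\le c_*-c\le0.95\,b\kappa^k,
\]
the set $K$ is uniformly hyperbolic and conjugate to $\Sigma_k$. Its entropy is $\log\lambda_k$, where $\lambda_k>2$ solves
\begin{equation}\label{eq:ent}
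\lambda^k(\lambda-2)(\lambda^{k+1}-\lambda^k-2)=2 .
\end{equation}
These entropies decrease strictly to $\log2$.\\
C-2) If $a\ge15$, the set of $c$ for which $K$ is uniformly hyperbolic has Lebesgue density one at $c_*$.
\end{thm}

We compare these statements with the arXiv version of \cite{FKLS}, for $a_0=a_1$. Its hyperbolicity condition for four symbols is $2(c+2)(c+4)<a-2\sqrt2(c+2)R$. This implies $c<R-9$, and for large $a$ it allows only $c<(1-1/\sqrt2+o(1))\sqrt a$. Theorem \ref{thm:A} reaches $c=\sqrt{1+a}-8$ and is optimal up to an additive constant 6.

Its condition for two symbols requires $a>8$ and $c\ge R+1$, and gives a semi-conjugacy. The additional hyperbolicity condition printed there, $4+c\le Z^*-W^*$, cannot be met, because $Z^*<R<c$. Theorem \ref{thm:B} gives a hyperbolic full shift on a strictly larger region, whose boundary in $c$ is exact.

\section{Non-wandering set}

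\subsection{Some lemmas}

\begin{lmm}\label{lem:box}
If bounded sequences $X,Y$ satisfy \eqref{eq:X}, then $R^2-4R\le X_n^2+Y_n^2\le R^2$ for all $n$. In particular $K$ is compact.
\end{lmm}
\begin{proof}
The number $m=\inf X_n$ satisfies $m^2\le a-2m$, so $m\ge-R$. Hence $X_n^2+Y_n^2\le a+2R=R^2$. Then $X_n\le R$, which gives $X_n^2+Y_n^2\ge a-2R$.
\end{proof}

We will refer to the next lemma as \emph{comparison}.

\begin{lmm}
Let $I$ be a finite or infinite interval of integers, and let $b_n\ge r+1/r$ on $I$, where $0<r<1$. Let $u$ be bounded.\\
a) If $b_nu_n\le(Su)_n$ on $I$ and $u\le0$ at the integers adjacent to $I$, then $u\le0$ on $I$.\\
b) If $I=\{1,\dots,l-1\}$ and $b_n|u_n|\le(S|u|)_n$ on $I$, then $|u_n|\le|u_0|r^n+|u_l|r^{l-n}$. For $l=\infty$ the second term is absent.
\end{lmm}
\begin{proof}
A positive supremum $M$ in a) would satisfy $(r+1/r)M\le2M$, which is false. For b), apply a) to the difference of the two sides.
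\end{proof}

The corresponding boundary value problems have unique bounded solutions, given by Neumann series with nonnegative terms. This justifies the definition of $\varphi^c$ and its stated properties.

For the rest of Section 4 we assume $a\ge3$. Let $\mathcal B$ be the set of sequences with
\[
|X_0|\le R,\qquad -R\le X_{\pm1}\le-\tfrac32,\qquad -R\le X_n\le-\tfrac52\quad(|n|\ge2).
\]
Following the square-root iteration of \cite{SDM}, consider
\[
X_0'=\sqrt{a-(SX)_0},\qquad X_n'=-\sqrt{a-(SX)_n}\quad(n\neq0).
\]
On $\mathcal B$ all radicands are at most $R^2$. They are at least $a+3$ for $n=0$, at least $a-R+5/2\ge5/2$ for $n=\pm1$, and at least $a+4$ otherwise. So this map sends $\mathcal B$ into itself, with Lipschitz constant at most $2/3$. We define $p$ to be its fixed point. It is even by uniqueness.

For $X\in\Lambda$ we write $v=X+R\in[0,2R]$. Then
\begin{equation}\label{eq:v}
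Sv=(2R-v)v .
\end{equation}

\begin{lmm}\label{lem:tail}
Let $X\in\Lambda$ satisfy $X_0\ge0$ and $X_n\le0$ for all $n<0$. Then
\[
v_0\ge2R-2,\qquad v_{-k}\le\tfrac32(2R-2)^{1-k}\quad(k\ge1).
\]
If also $X_n\le0$ for all $n>0$, then $X=p$.
\end{lmm}
\begin{proof}
Since $2R-v_n\ge3$ for $n<0$, comparison gives $v_{-k}\le2^{1-k}v_{-1}$. By \eqref{eq:v},
\[
v_{-1}(2R-\tfrac12-v_{-1})\le v_0\le2R .
\]
The left side is strictly concave in $v_{-1}$. It is at least $2R$ at $v_{-1}=3/2$ and exceeds $2R$ at $v_{-1}=R$. Hence $v_{-1}\le3/2$. Now $2R-v_n\ge2R-3/2$ for $n<0$, and comparison with $r=1/(2R-2)$ gives the bound on $v_{-k}$.

Next, $X_0^2=a-X_1-X_{-1}\ge a-3/2\ge(R-2)^2$, which gives the bound on $v_0$. If both tails are nonpositive, the bounds place $X$ in $\mathcal B$, so $X=p$.
\end{proof}

In particular $p_n\to-R$ exponentially.

\begin{lmm}\label{lem:est}
The relations \eqref{eq:asy} hold, and
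\[
z_n\le2^{-|n|},\qquad \varphi_n\le(2R)^{-|n|},\qquad \varphi_n\le(2R+2)^{1-|n|}.
\]
Moreover $z_n\kappa^{-|n|}$ tends to a limit $z_\infty>0$ as $|n|\to\infty$.
\end{lmm}
\begin{proof}
We have $c_*>p_0\ge\sqrt{a+3}>R-1$. Thus $2(c_*-p_n)>2R+1$ for $n\neq0$, and $2(c_*-p_n)>2R+3$ for $|n|\ge2$. Together with $2|p_n|\ge3$, comparison gives the three bounds.

Put $v=p+R$. By \eqref{eq:v}, $R-p_0=2v_1/v_0$ and $v_0/v_1=2R-v_1-v_2/v_1$. Hence $R-p_0\ge1/R>\varphi_1$, so $c_*<R$. As $R\to\infty$, Lemma \ref{lem:tail} gives $R-p_0=1/R+O(R^{-2})$ and $\varphi_1=1/(4R)+O(R^{-2})$. Therefore $c_*=R-3/(4R)+O(R^{-2})$, which is the expansion in \eqref{eq:asy}.

Finally, since $\kappa+1/\kappa=2R$, the ratios $\zeta_n=z_n/z_{n-1}\le1/2$ satisfy
\[
\zeta_n-\kappa=\zeta_n\kappa\,(2v_n+\zeta_{n+1}-\kappa)\qquad(n\ge1).
\]
So $\sum|\zeta_n-\kappa|<\infty$, and the product $\prod(\zeta_n/\kappa)$ converges to a positive limit.
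\end{proof}

\subsection{The basic inequality}

We measure the deviation of an arbitrary orbit from $p$ by
\[
w=X-p,\qquad d=p_0-X_0,\qquad Q=w^2+Y^2 .
\]

\begin{lmm}\label{lem:id}
If bounded sequences $X,Y$ satisfy \eqref{eq:X}, then
\begin{equation}\label{eq:id}
\Delta d=\ip zQ,\qquad 2c_*\ip\varphi w=-\ip\varphi Q,\qquad w_n\ge-dz_n .
\end{equation}
In particular $d\ge0$, with equality only if $(X,Y)=(p,0)$. If $Y=0$, then also
\begin{equation}\label{eq:growth}
|w_n|\le(2R+1)^{|n|}d .
\end{equation}
\end{lmm}
\begin{proof}
Subtracting the equation for $p$ from \eqref{eq:X} gives $2H_pw=-Q$. Pairing with $z$ and with $\varphi$, and using \eqref{eq:test}, gives the two identities. The sequence $w+dz$ vanishes at $0$ and satisfies $(2|p|-S)(w+dz)=Q\ge0$ elsewhere. It is therefore nonnegative by comparison.

If $Y=0$, then $Sw=-(X+p)w$ with $|X+p|\le2R$. From $w_1+w_{-1}\le2Rd$ and $w_{\pm1}\ge-d$ we get \eqref{eq:growth} for $|n|=1$. The recurrence gives the rest by induction.
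\end{proof}

\begin{prp}\label{prp:key}
Let $c\ge c_*-1/8$, and let bounded sequences $X,Y$ satisfy \eqref{eq:X}. Let $\psi\ne0$ be a bounded solution of $H_X\psi=c\psi$. Choose the origin of time so that $\|\psi\|\le\frac{11}{10}|\psi_0|$, and put $\rho=|\psi|/|\psi_0|$. Then
\begin{equation}\label{eq:key}
\frac3{55}\,d+\frac2{5c_*}\,Y_0^2\le(c_*-c)\ip\varphi\rho,\qquad 1\le\ip\varphi\rho\le2 .
\end{equation}
\end{prp}
\begin{proof}
The bounds on $\ip\varphi\rho$ follow from $\varphi_n\le6^{-|n|}$. The equation for $\psi$ implies
\begin{equation}\label{eq:sub}
(c-X_n)\rho_n\le\tfrac12(S\rho)_n\le\tfrac{11}{10}.
\end{equation}
Pairing the first inequality with $\varphi$ gives $(c-c_*)\ip\varphi\rho\le\ip\varphi{\rho w}$. Since $\rho_0=\varphi_0=1$, we can write
\begin{equation}\label{eq:split}
\ip\varphi{\rho w}=\tfrac45\ip\varphi w-\tfrac15d+\sum_{n\ne0}\varphi_n(\rho_n-\tfrac45)w_n .
\end{equation}
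For $n\ne0$ there are three cases.
\begin{itemize}
\item If $w_n<0$, then $(\rho_n-\frac45)w_n\le\frac45dz_n$ by \eqref{eq:id}.
\item If $0\le w_n\le c_*$, then $c-X_n\ge c-c_*+\frac32\ge\frac{11}8$. By \eqref{eq:sub}, $\rho_n\le\frac45$, so $(\rho_n-\frac45)w_n\le0$.
\item If $w_n>c_*$, then $(\rho_n-\frac45)w_n\le\frac3{10}w_n\le\frac2{5c_*}w_n^2$.
\end{itemize}
Also $\sum_{n\ne0}\varphi_nz_n\le2\sum_{n\ge1}12^{-n}=2/11$. So the sum in \eqref{eq:split} is at most $\frac8{55}d+\frac2{5c_*}\ip\varphi{w^2}$. By \eqref{eq:id}, the first term in \eqref{eq:split} equals $-\frac2{5c_*}\ip\varphi{w^2+Y^2}$. Adding up, we obtain
\[
\ip\varphi{\rho w}\le-\frac3{55}d-\frac2{5c_*}\ip\varphi{Y^2},
\]
and \eqref{eq:key} follows.
\end{proof}

\begin{cor}\label{cor:key}
Let $(X,Y)\in K$.\\
a) If $c>c_*$, then $H_X\psi=c\psi$ has no nonzero bounded solution.\\
b) If $c=c_*$, it has one only if $Y=0$ and $X$ is a translate of $p$. The solution is then a multiple of the corresponding translate of $\varphi$.\\
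c) If $0<c_*-c\le1/8$, then $\|Y\|^2\le7R(c_*-c)$.
\end{cor}
\begin{proof}
Parts a) and b) follow from \eqref{eq:key} and Lemma \ref{lem:id}. For $X=p$, a bounded solution is determined by $\psi_0$, by comparison. For c), take $\psi=Y$.
\end{proof}

\subsection{Location of the bounded orbits: proof of Theorem \ref{thm:B} B-1)}

Let $c\ge c_*$ and $(X,Y)\in K$. If $Y\ne0$, then $\psi=Y$ contradicts Corollary \ref{cor:key} a) or b). Hence $K=\Lambda$.

Now let $0\le c<c_*$ and $N\ge5$. Define $\mathcal B_N$ in the same way as $\mathcal B$, with indices in $\Z/N\Z$. For $X\in\mathcal B_N$, let $\rho$ solve
\[
\rho_0=1,\qquad 2(c-X_n)\rho_n=(S\rho)_n\quad(n\ne0).
\]
Comparison gives $0<\rho_{\pm1}\le2/5$, and $0<\rho_n\le1/10$ for $n\ne0,\pm1$. With $E=a-(SX)_0\in[a+3,R^2]$, put
\[
X_0'=\min\bigl(c-\tfrac12(S\rho)_0,\ \sqrt E\bigr),\qquad t=\sqrt{E-X_0'^2},
\]
\[
X_n'=-\sqrt{a-t^2\rho_n^2-(S\hat X)_n}\quad(n\ne0),
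\]
where $\hat X$ is $X$ with $X_0$ replaced by $X_0'$.

We have $-2/5\le X_0'\le R$ and $t^2\le R^2-X_0'^2$. For $n=\pm1$ the radicand is at least
\[
a-\tfrac4{25}(R^2-X_0'^2)-X_0'+\tfrac52\ \ge\ \tfrac{21}{25}R^2-2R+\tfrac{15}{16}\ >\ \tfrac94 .
\]
For the other $n\neq0$ it is at least $a-R^2/100+4>25/4$. All radicands are at most $R^2$. Thus $X\mapsto X'$ is a continuous map of $\mathcal B_N$ into itself, and it has a fixed point $X$ by Brouwer's theorem.

If $t>0$ at this fixed point, then $X_0=c-\frac12(S\rho)_0$. So $(X,t\rho)$ solves \eqref{eq:X} and \eqref{eq:Y}. It is an orbit of least period $N$ outside the plane.

If $t=0$, then $X$ is an orbit of $h_a$ with $X_0=\sqrt E\le c-\frac12(S\rho)_0$. Suppose this happens for infinitely many $N$. Along these $N$ we have $X\to p$ and $\rho\to\varphi^c$ pointwise, so $p_0\le c-m(c)$. This contradicts $c<c_*$, and B-1) is proved.

\section{Sufficient conditions for uniform hyperbolicity}

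\subsection{Bounded tangent orbits}

Along $(X,Y)\in K$, the tangent orbits are the $\mathbb R^2$-valued solutions of
\begin{equation}\label{eq:var}
L\psi:=S\psi+2M\psi=0,\qquad M_n=\begin{pmatrix}X_n&Y_n\\Y_n&X_n-c\end{pmatrix}.
\end{equation}
A compact invariant set is uniformly hyperbolic if and only if the operators $L$ along its orbits are invertible on $\ell^\infty$ with uniformly bounded inverses. The kernels of the inverses then decay exponentially off the diagonal, with uniform constants. See \cite{AMB} and \cite[Section 7.6]{Henry}. The same holds for $h_a$ and the operators $2H_X$. We recall a standard consequence.

\begin{lmm}\label{lem:gap}
a) A symmetric tridiagonal operator with bounded entries that is bounded below on $\ell^\infty$ is invertible on $\ell^\infty$. The entries may be $2\times2$ blocks.\\
b) A compact invariant set with no nonzero bounded tangent orbit is uniformly hyperbolic.
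\end{lmm}
\begin{proof}
a) The operator is bounded below on $c_0$, so its adjoint, which is the same operator on $\ell^1$, is onto. It is injective on $\ell^1\subset\ell^\infty$. Hence it is invertible on $\ell^1$, and by duality on $\ell^\infty$.

b) If the operators $L$ were not uniformly bounded below, we could find orbits and sequences $\psi$ with $\|\psi\|=1$, $|\psi_0|\ge1/2$ and $\|L\psi\|\to0$. A pointwise limit would be a nonzero bounded tangent orbit. Now apply a).
\end{proof}

By Lemma \ref{lem:box}, $K$ is the maximal invariant set in a ball that can be chosen locally independent of the parameters. So structural stability \cite{KH} applies. On a connected parameter set where $K$ is hyperbolic, its orbits continue continuously and its conjugacy class is constant. The same is true of $\Lambda$ and $h_a$.

\subsection{The case with four symbols}

\begin{prp}\label{prp:four}
If $c\le R-9$, then $K$ is uniformly hyperbolic.
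\end{prp}
\begin{proof}
It is enough to show that no $M_n$ has an eigenvalue in $[-1,1]$. Indeed, compactness then gives $|M_nu|\ge\sigma|u|$ for some $\sigma>1$, so \eqref{eq:var} has no nonzero bounded solution.

Put $e=R-c\ge9$, and let $\bar Y$ be the maximum of $|Y_0|$ on $K$. By \eqref{eq:Y},
\begin{equation}\label{eq:prod}
|(X_n-c)Y_n|\le\bar Y .
\end{equation}
If $\bar Y>0$, then $|X_0-c|\le1$ at a maximum point. By Lemma \ref{lem:box}, $\bar Y^2\le R^2-(c-1)^2$ for $c\ge1$, and $\bar Y\le R$ always. In either case
\begin{equation}\label{eq:Ybar}
\bar Y^2\le(e+1)(2c+e).
\end{equation}
Suppose that $\lambda\in[-1,1]$ is an eigenvalue of $M_n$, and drop the index $n$. Then $u=X-\lambda$ satisfies $u(u-c)=Y^2$. So $u\le0$ or $u\ge c$.

\emph{Case $u\le0$.} Here $|u|\le|Y|\le|u-c|$, so $|X|\le|Y|+1$ and $|X-c|\ge|Y|-1$. Since $R\ge9$, Lemma \ref{lem:box} gives
\begin{equation}\label{eq:Ylow}
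(|Y|+1)^2+Y^2\ge R^2-4R>\frac{R^2+1}2,\qquad\text{hence}\qquad|Y|>\frac{R-1}2 .
\end{equation}
Then $|(X-c)Y|>(R-1)(R-3)/4>R\ge\bar Y$, contrary to \eqref{eq:prod}.

\emph{Case $u\ge c$.} Put $s=u-c$. Lemma \ref{lem:box} gives $(c+s+1)^2+s(c+s)\ge R^2-4R$, that is,
\[
c(3s+2)+2s^2+2s+1\ge c(2e-4)+e^2-4e .
\]
For $e\ge9$ this fails if $s<(e-1)/2$. Thus $e\le2s+1$ and $s\ge4$. By \eqref{eq:Ybar},
\[
\bar Y^2\le\tfrac92(s+1)(c+s)<(s-1)^2s(c+s)\le(X-c)^2Y^2,
\]
again contrary to \eqref{eq:prod}.
\end{proof}

\subsection{The case just below the critical coupling}

Fix $a>a_H$, and put
\[
D=\{p_0-X_0: X\in\Lambda\}\subset[0,2R].
\]
We show that gaps of $D$ near $0$ give hyperbolic parameters. Two constants enter, and we first check their signs.

Let $\nu=\ip\varphi\varphi$, and let $\omega$ be the even solution of $H_p\omega=0$ with $\omega_0=-1$. Then $\omega_{\pm1}=p_0$, so $|\omega_n|\le(2R+1)^{|n|}$. Since $(2R+1)/(4R^2)\le7/36$,
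\[
\gamma:=-\frac1\nu\sum_n\varphi_n^2\omega_n\ \ge\ \frac1\nu\Bigl(1-\frac{14}{29}\Bigr)>0 .
\]
For $X\in\Lambda$ write $G_X=(2H_X)^{-1}$, and put $\beta=\ip{\varphi^2}{G_p\varphi^2}$. Let $G^0$ be the inverse of $2|p|-S$ on $\Z\setminus\{0\}$, with boundary value zero. Its $\ell^2$ norm is at most 1. By \eqref{eq:test}, $G_p\varphi^2=\Delta^{-1}\ip z{\varphi^2}z-G^0\varphi^2$. Hence
\[
\beta\ge\frac1\Delta-\sum_{n\ne0}\varphi_n^4\ge\frac1{2R+1}-\frac3{(2R)^4}>0 .
\]

\begin{prp}\label{prp:plateau}
For each $\varepsilon\in(0,1)$ there is $\delta_0>0$ with the following property. Suppose that $0<\delta<\delta_0$ and
\begin{equation}\label{eq:nonres}
|d/\delta-1|\ge\varepsilon\qquad\text{for all }d\in D .
\end{equation}
Then for $c=c_*-\gamma\delta$ the set $K$ is uniformly hyperbolic and conjugate to the shift on
\begin{equation}\label{eq:model}
\bigl\{(\bar X,\tau)\in\Lambda\times\{0,\pm1\}^\Z:\ \tau_n=0\text{ whenever }p_0-\bar X_n>\delta\bigr\}.
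\end{equation}
\end{prp}
\begin{proof}
Put $\mu=c_*-c=\gamma\delta$. All error terms refer to $\mu\to0$ subject to \eqref{eq:nonres}, and are uniform in $\bar X\in\Lambda$.

\emph{Step 1: elimination of $X$.} The operators $G=G_{\bar X}$ are uniformly bounded. By the contraction principle, for small $q\in\ell^\infty$ the equation $SX+X^2+q=a$ has a unique solution $X=\Xi(\bar X,q)$ within a fixed small distance of $\bar X$. It is smooth in $q$, and
\[
\Xi(\bar X,q)=\bar X-Gq+O(\|q\|^2).
\]
If $(X,Y)\in K$, then $Y=\sqrt\mu\,y$ with $\|y\|^2\le7R$, by Corollary \ref{cor:key} c). So $X$ is a bounded pseudo-orbit of $h_a$ with error $O(\mu)$, and by compactness it stays close to $\Lambda$. The shadowing lemma \cite{KH} gives a unique $\bar X\in\Lambda$ near $X$, and $X=\Xi(\bar X,\mu y^2)$. For each $\bar X$ it remains to solve
\begin{equation}\label{eq:red}
Ty=\bigl(\Xi(\bar X,\mu y^2)-\bar X\bigr)y,\qquad T=c-H_{\bar X}.
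\end{equation}

\emph{Step 2: the inverse of $T$.} Put
\[
d_j=p_0-\bar X_j,\qquad\theta_j=\frac{\mu}{\nu(\gamma d_j-\mu)},\qquad J=\{j:d_j\le\sqrt\mu\}.
\]
By \eqref{eq:nonres}, $|\theta_j|\le1/(\nu\varepsilon)$. By \eqref{eq:growth}, $\bar X_{j+n}\to p_n$ for each fixed $n$, uniformly in $j\in J$. In particular the distances between distinct elements of $J$ tend to infinity. Write $\varphi^{(j)}_n=\varphi_{n-j}$ and
\[
\Pi g=\sum_{j\in J}\theta_j\ip{\varphi^{(j)}}g\,\varphi^{(j)} .
\]
The operators $\Pi$ are uniformly bounded on $\ell^\infty$. We claim that
\begin{equation}\label{eq:claim}
T\psi=\mu g\quad\Longrightarrow\quad\|\psi-\Pi g\|\le o(1)(\|\psi\|+\|g\|).
\end{equation}
Suppose not. After translations, there is a sequence of counterexamples with $\mu\to0$ and $\|\psi\|+\|g\|=1$, for which $|(\psi-\Pi g)_n|$ stays bounded away from zero at a fixed site $n$. Passing to a subsequence, we may assume that $\bar X\to X^\infty\in\Lambda$ and $\psi\to\psi^\infty$ pointwise. Then $H_{X^\infty}\psi^\infty=c_*\psi^\infty$.

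If $X^\infty$ is not a translate of $p$, then $\psi^\infty=0$ by Corollary \ref{cor:key} b). Also $J$ eventually avoids every finite set, by Lemma \ref{lem:id}. So $(\psi-\Pi g)_n\to0$, a contradiction.

Otherwise we translate once more, so that $X^\infty=p$ and $\psi^\infty=\alpha\varphi$ for some number $\alpha$. With $w=\bar X-p$, pairing $T\psi=\mu g$ with $\varphi$ gives
\begin{equation}\label{eq:pair}
\mu\ip\varphi g=-\mu\ip\varphi\psi-\ip\varphi{w\psi}.
\end{equation}
By \eqref{eq:growth} and Lemma \ref{lem:est}, $\varphi_i|w_i|\le Cd_0\bigl(\frac{2R+1}{2R+2}\bigr)^{|i|}$. If $d_0=0$, then $w=0$. Along terms with $d_0>0$, every pointwise limit of $w/d_0$ solves $H_p\tilde\omega=0$ with $\tilde\omega_0=-1$, so its even part is $\omega$. As $\varphi^2$ is even, dominated convergence gives $\ip\varphi{w\psi}=-\alpha\nu\gamma d_0+o(d_0)$. Thus \eqref{eq:pair} becomes
\[
\mu\ip\varphi g=\alpha\nu(\gamma d_0-\mu)+o(\mu+d_0).
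\]
By \eqref{eq:nonres}, $|\gamma d_0-\mu|$ is at least a fixed positive multiple of $\mu+d_0$. Hence $\theta_0\ip\varphi g\to\alpha$. The set $J\setminus\{0\}$ eventually avoids every finite set, and $\theta_0\to0$ along terms with $0\notin J$. Therefore $(\Pi g)_n\to\alpha\varphi_n$, which is again a contradiction.

This proves \eqref{eq:claim}. By Lemma \ref{lem:gap} a), $T$ is invertible, and $\mu T^{-1}=\Pi+o(1)$ in operator norm.

\emph{Step 3: decoupled cubic equations.} Equation \eqref{eq:red} is now a fixed point equation $y=\Phi(y)$, where $\Phi(y)=-\Pi(y\,G(y^2))+o(1)$ in $C^1$ on bounded sets. For $u\in\ell^\infty(J)$ and $j\in J$, define
\[
Pu=\sum_{j\in J}u_j\varphi^{(j)},\qquad\Psi(y)_j=-\theta_j\ip{\varphi^{(j)}}{y\,G(y^2)} .
\]
Then $\Phi=P\Psi+o(1)$. The fixed points $y=Pu+e$ correspond bijectively to the solutions of
\[
u=\Psi(Pu+e),\qquad e=(\Phi-P\Psi)(Pu+e).
\]
For $u$ in any fixed ball, the second equation is a contraction and determines $e=e(u)$, which is $o(1)$ in $C^1$.

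The kernel of $G$ decays exponentially with uniform constants. By the resolvent identity, $G(j+n,j+n')\to G_p(n,n')$ uniformly in $j\in J$. Since the elements of $J$ are far apart, the first equation becomes
\begin{equation}\label{eq:cubic}
u_j+\beta\theta_ju_j^3=o(1)\qquad(j\in J),
\end{equation}
where the right side is a map of $u\in\ell^\infty(J)$ that is small in $C^1$ on the ball.

If $d_j>\delta$, then $\theta_j>0$. The left side then has the single root $0$, with derivative $1$, and its modulus is at least $|u_j|$. If $d_j<\delta$, then $j\in J$ and $-1/(\nu\varepsilon)\le\theta_j\le-1/\nu$. There are then three roots, $0$ and $\pm(\beta|\theta_j|)^{-1/2}$, with derivatives $1$ and $-2$. They are uniformly bounded and uniformly separated.

Take the ball large enough to contain all choices of roots and all $\Psi(y)$ with $\|y\|^2\le7R$. Every solution of \eqref{eq:cubic} in the ball is $o(1)$-close to a choice of one root for each $j$. By the inverse function theorem in $\ell^\infty(J)$, each choice gives exactly one solution, and the linearization at it is invertible.

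\emph{Step 4: conclusion.} Let $\tau_j$ be the sign of the chosen root for $j\in J$, and let $\tau_j=0$ elsewhere. We obtain a bijection from $K$ onto \eqref{eq:model} that commutes with the shift.

The shadowing orbit $\bar X$ depends continuously on $(X,Y)$. By \eqref{eq:nonres}, the condition $d_j<\delta$ is open and closed. When it holds, $y_j=u_j+o(1)$, so $\tau_j$ is locally constant. Thus the bijection is continuous, and it is a homeomorphism because $K$ is compact.

Finally, consider a bounded tangent orbit. Its $X$-component is determined by its $Y$-component through the derivative of $\Xi$. Its $Y$-component is a fixed vector of $D\Phi(y)$, so it vanishes by the invertibility in Step 3. Lemma \ref{lem:gap} b) gives uniform hyperbolicity.
\end{proof}

\section{Proof of Main theorems}

\subsection{The case with four symbols}

By Proposition \ref{prp:four}, $K$ is hyperbolic on the connected set $0\le c\le R-9$. At $c=0$ we have $a\ge63$, and $K$ is the product of two H\'enon horseshoes. Structural stability gives A-1).

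The fixed points of $f^2$ solve four quadratic equations in $X_0,Y_0,X_1,Y_1$. The leading terms $X_n^2+Y_n^2$ and $2X_nY_n$ have no common nonzero complex root. By B\'ezout's theorem there are at most 16 complex solutions. If $K$ is conjugate to the full 4-shift, there are 16 real ones, so every solution is real. One solution is
\[
X_0=X_1=c+1,\qquad Y_1=-Y_0,\qquad Y_0^2=(R-1)^2-(c+2)^2 .
\]
Hence $c\le R-3$, which proves A-2).

\subsection{The case with two symbols}

Let $a>a_H$. If $c\ge c_*$, then $K=\Lambda$ by B-1), so $K$ is conjugate to the full 2-shift. If $c<c_*$, then $f^N$ has $2^N$ fixed points in $\Lambda$ and, for large $N$, further ones outside it. So $K$ is not conjugate to the full 2-shift.

Along $\Lambda$, equation \eqref{eq:var} splits into $H_X\xi=0$ and $H_X\eta=c\eta$. The first equation has no nonzero bounded solution, because $\Lambda$ is hyperbolic for $h_a$. For $c>c_*$ neither has the second, by Corollary \ref{cor:key} a). So $K$ is uniformly hyperbolic.

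For $c=c_*$, the tangent orbit $(\xi,\eta)=(0,\varphi)$ along $p$ tends to zero in both time directions. It is therefore tangent to both $W^s(O)$ and $W^u(O)$, and $K$ is not hyperbolic. By Corollary \ref{cor:key} b), no other orbit carries a nonzero bounded tangent orbit. With Lemma \ref{lem:gap} b), this completes B-2) and B-3).

\begin{rmk}\label{rmk:asym}
The argument also gives a sufficient condition for $a_0\ne a_1$. Put $a=(a_0+a_1)/2$ and $A_1=(a_0-a_1)/2$. Then $K$ is a uniformly hyperbolic full 2-shift if
\[
R\ge9,\qquad c>R+1,\qquad|A_1|\le(R-1)(c-R-1).
\]
Indeed, \eqref{eq:X} and \eqref{eq:var} are unchanged, while \eqref{eq:Y} becomes $SY+2(X-c)Y=A_1$. This gives $\|Y\|\le(R-1)/2$. In the proof of Proposition \ref{prp:four}, the case $u\ge c$ is impossible because $u\le R+1$, and the case $u\le0$ is excluded by \eqref{eq:Ylow}. So $K$ is hyperbolic. Now deform $A_1$ to zero and apply B-2).
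\end{rmk}

\subsection{The transition}

It remains to find gaps in $D$. Fix $a>a_H$. For $X\in\Lambda$ with $X_0>0$, let $l_\pm$ be the least $n\ge1$ with $X_{\pm n}>0$, or $\infty$ if there is none. Put $l=\min(l_+,l_-)$. By \eqref{eq:growth}, Lemma \ref{lem:tail} and compactness, $l\to\infty$ if and only if $d=p_0-X_0\to0$.

\begin{lmm}\label{lem:D}
There is $B>0$ such that, uniformly as $l\to\infty$,
\[
(1-o(1))B\kappa^l\le d\le(5+o(1))B\kappa^l .
\]
\end{lmm}
\begin{proof}
By \eqref{eq:id}, $\Delta d=d^2+s_++s_-$, where $s_\pm=\sum_{n\ge1}z_nw_{\pm n}^2$. We estimate $s_+$; the other sum is treated in the same way.

Since $R^2-2>2R=\kappa+1/\kappa$, there is $r\in(0,1)$ with $r^2<\kappa$ and $r+1/r<R$. For $0<n<l_+$ we have $(|X_n|+|p_n|)w_n=(Sw)_n$, and $|p_n|\ge r+1/r$ for all $n$ beyond a fixed $n_0$. Using \eqref{eq:growth} up to $n_0$ and comparison beyond it, we get
\[
|w_n|\le Cd+2R\min(1,r^{l_+-n})\qquad(n\ge1).
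\]
If $l_+=\infty$, the second term is absent and $s_+=O(d^2)$.

Otherwise, consider any sequence of orbits with $l\to\infty$. Pass to a subsequence along which $X_{l_++m}+R\to v_m$ for each $m\in\Z$. Split $w$ into two parts bounded by the two terms above. The second part converges to $v_m$ at $n=l_++m$. Since $r^2<\kappa$ and $z_n\sim z_\infty\kappa^n$, dominated convergence gives
\[
s_+=z_\infty\kappa^{l_+}\Bigl(\sum_{m\in\Z}\kappa^mv_m^2+o(1)\Bigr)+o(d).
\]
The limit orbit satisfies the hypotheses of Lemma \ref{lem:tail}. Inverting $2R-S$ in \eqref{eq:v} gives $(\kappa^{-1}-\kappa)v_0=\sum_m\kappa^{|m|}v_m^2$. Therefore
\[
t:=\frac{\sum_m\kappa^mv_m^2}{\kappa^{-1}-\kappa}=v_0+\sum_{k\ge1}\frac{\kappa^{-k}-\kappa^k}{\kappa^{-1}-\kappa}\,v_{-k}^2 .
\]
The $k$th coefficient is at most $(2R)^{k-1}$, and $2R/(2R-2)^2\le3/8$. By Lemma \ref{lem:tail}, the last sum is at most $\frac94\cdot\frac85<4$. Thus $2R-2\le t\le2R+4$.

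Put $B=z_\infty(\kappa^{-1}-\kappa)(2R-2)/\Delta$. The lower bound comes from the side on which $l$ is attained. The upper bound comes from adding both sides, since $2(2R+4)\le5(2R-2)$.
\end{proof}

\noindent\emph{Hyperbolic plateaus.}
Let
\[
E_k=\{X\in\Lambda: X_0>0,\ X_n\le0\text{ for }0<|n|\le k\}.
\]
We have $5\kappa\le5(3-2\sqrt2)<0.87$. By Lemma \ref{lem:D}, for all large $k$,
\begin{equation}\label{eq:sep}
d\le0.87B\kappa^k\ \text{ on }E_k,\qquad d\ge0.99B\kappa^k\ \text{ on }\Lambda\setminus E_k .
\end{equation}
So every $\delta\in[0.9B\kappa^k,\,0.95B\kappa^k]$ satisfies \eqref{eq:nonres} with $\varepsilon=1/30$. Put $b=\gamma B$. By Proposition \ref{prp:plateau}, $K$ is hyperbolic on the $k$th interval in C-1). It is obtained from $\Lambda$ by allowing three values of $\tau_n$ at each visit to $E_k$.

To identify $E_k$ symbolically, note that $X_n=0$ forces $X_{n\pm1}\ge a-R>0$. For $k\ge2$, the set $E_k$ is therefore the same whether its defining inequalities are all strict or all weak. Hence it is preserved by continuation of $\Lambda$ in $a>a_H$. For $a>5+2\sqrt5$ it is the cylinder $0^k10^k$ of the sign coding. This proves the conjugacy to $\Sigma_k$.

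To compute the entropy, cut a sequence into blocks, each consisting of a nonzero symbol and the run of zeros after it. The generating functions of blocks with fewer than $k$ zeros and with at least $k$ zeros are $g_1=t+\dots+t^k$ and $g_2=t^{k+1}/(1-t)$. A nonzero symbol between two long runs has three choices. So the entropy is $-\log t$, where $t$ is the value at which
\[
\begin{pmatrix}g_1&g_2\\g_1&3g_2\end{pmatrix}
\]
has spectral radius one. Since $g_1+g_2=1$ at $t=1/2$, this value is less than $1/2$. The determinant condition is $(1-2t)(1-t-2t^{k+1})=2t^{2k+2}$, which is \eqref{eq:ent} with $\lambda=1/t$. For $\lambda>2$, the left side of \eqref{eq:ent} increases strictly in $\lambda$ and in $k$, and tends to infinity with $k$. This completes C-1).

\medskip
\noindent\emph{Full density.}
Let $a\ge15$, so that $|X_n|\ge\sqrt5$ on $\Lambda$ by Lemma \ref{lem:box}. Put $\vartheta=\sqrt5-2$, so that $\vartheta+1/\vartheta=2\sqrt5$ and $4\vartheta<1$. Suppose that $X,X'\in E_k$ have the same signs for $|n|\le k+N$. We claim that
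\begin{equation}\label{eq:cyl}
|X_0-X_0'|\le C\kappa^k\vartheta^N,
\end{equation}
with $C$ independent of $k$ and $N$.

Put $U_n=\max_\pm|X_{\pm n}-X'_{\pm n}|$ and $b_n=\min_\pm|X_{\pm n}+X'_{\pm n}|$. For $0\le n\le k+N$ we have $b_n\ge2\sqrt5$ and $b_nU_n\le U_{n+1}+U_{n-1}$, where $U_{-1}=U_1$. By induction $U_n\le m_nU_{n+1}$, where $m_0=1/2$ and $m_n=1/(b_n-m_{n-1})\le1/2$. These numbers satisfy
\[
m_n-\vartheta\le m_n\vartheta\,(m_{n-1}-\vartheta),\qquad m_n-\kappa=m_n\kappa\,(2R-b_n+m_{n-1}-\kappa).
\]
Comparison in \eqref{eq:v} gives $2R-b_n\le4R(2^{-n}+2^{n-k})$ for $1\le n\le k$. Hence the sums of the positive parts of $m_n-\vartheta$ over $n\le k+N$, and of $m_n-\kappa$ over $n\le k$, are bounded independently of $k$ and $N$. Multiplying the $m_n$ gives \eqref{eq:cyl}.

By \eqref{eq:sep} and \eqref{eq:cyl}, for large $k$ the set $D\cap[0,0.9B\kappa^k]$ is covered by $4^N$ intervals of length $C\kappa^k\vartheta^N$. For $\varepsilon\le1/2$, the set of $\delta\in(0,B\kappa^k/2]$ that violate \eqref{eq:nonres} therefore has measure at most
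\[
4^N(C\vartheta^N+2\varepsilon B)\,\kappa^k .
\]
Choosing first $N$ large and then $\varepsilon$ small makes the factor of $\kappa^k$ as small as we wish. For large $k$, Proposition \ref{prp:plateau} applies to all the remaining $\delta$. Consecutive scales $\kappa^k$ have a fixed ratio, so the non-hyperbolic parameters have density zero to the left of $c_*$. To the right there are none, by B-2). This proves C-2).

\section{Summary}

For two identical H\'enon horseshoes, the two-symbol horseshoe of the coupled map is uniformly hyperbolic exactly for $c>c_*(a)$. It loses hyperbolicity at a single orbit of homoclinic tangency, in the direction transverse to the synchronized plane. As $c$ decreases, new orbits are created and the old ones all survive. On the $k$th plateau, each symbol 1 with at least $k$ zeros on both sides has split into three symbols. The full 4-shift is reached by $c=R-9$ whenever this value is nonnegative, so the whole transition lies in $R-9<c<R$.

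The possibility of three symbols was also raised in \cite{FKLS}. A hyperbolic full 3-shift cannot be the whole non-wandering set, for any $a_0,a_1,c$. The fixed points of $f$ are the zeros of
\[
(x,y)\mapsto\bigl(x^2+2x-a_0-c(x-y),\ y^2+2y-a_1+c(x-y)\bigr).
\]
This map is proper, and it has degree zero because the sum of its components is bounded below. Hyperbolic fixed points are nondegenerate zeros, so if all fixed points are hyperbolic, their number is even.

Several questions remain open. We have located the boundary of the four-symbol horseshoe only between $R-9$ and $R-3$. For $a\le a_H$, we have not excluded that orbits outside the plane combine with those inside it to form a full 2-shift. For $a_0\ne a_1$ there is no synchronized plane. Our hyperbolic sets persist for small $|a_0-a_1|$, and Remark \ref{rmk:asym} gives an explicit region, but the exact boundary is not known.

\end{document}
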